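\documentclass[12pt,draftcls,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{define}{Definition}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The Relay-Eavesdropper Channel with Three Deaf Helpers: Feasibility of Secrecy Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A wiretap channel supports a positive secrecy rate unless the eavesdropper is less noisy than the destination, and a finite computation tells which case holds. This paper proves that no such test exists once three relays assist the source. It is undecidable whether the secrecy capacity of a finite memoryless channel with rational transition probabilities is zero. This remains true when the relays hear nothing and have no effect on the destination. The proof has two parts. The first turns a constant-factor gap in the asymptotic value of a repeated game into the exact distinction between zero and positive secrecy capacity. The second encodes the halting problem in such a gap for a classical three-player game, starting from a theorem of Bowen, Chapman and Vidick. We also show that, with a single helper and binary alphabets, noise forwarding can miss a positive secrecy capacity, as can its extension to any fixed block length.
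\end{abstract}

\section{Introduction}\label{sec:intro}

The first question about a wiretap channel~\cite{Wyner} is whether it can carry a secret at all. Csisz\'ar and K\"orner~\cite{CK} answered it: the secrecy capacity is zero exactly when the eavesdropper is less noisy than the destination. This condition is equivalent to an inequality between $\chi^2$-divergences~\cite{vanDijk,MP}. It is therefore a first-order statement about real numbers, and Tarski's algorithm~\cite{Tarski} decides it.

Lai and El Gamal~\cite{LE} introduced the relay-eavesdropper channel to obtain secrecy where that test says it is impossible. Their noise-forwarding (NF) strategy showed that even a deaf helper, which knows nothing about the message, can raise the secrecy capacity above zero. Tekin and Yener~\cite{TY} developed the related idea of cooperative jamming. Later work improved the achievable rates~\cite{Tang,HY}, identified channels on which NF is optimal~\cite{KE}, and found the secure degrees of freedom of almost every Gaussian channel with any number of helpers~\cite{XU}. The open problems listed in~\cite{LE} include matching the inner and outer bounds and passing to larger networks. The least one could ask of matching bounds is that they agree about zero. In other words, what replaces the less noisy condition when the source has help?

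We prove that, for three or more helpers, no condition that an algorithm can check replaces it. From any Turing machine we construct a memoryless channel with three deaf helpers whose secrecy capacity is positive if and only if the machine halts. The network has six terminals and no feedback.

The main difficulty is that the converse can tolerate no loss. An advantage for the destination on a single block yields a positive rate, even if that advantage is exponentially small in the block length. We must therefore prove the less noisy relation exactly, at every block length and for every behavior of the helpers. We do this with a channel that shows the eavesdropper part of each helper's input next to a random decoy. Helpers who are predictable expose the source. Helpers who are unpredictable are, in effect, answering random questions in a repeated game. A second-moment argument then converts an exponential bound on their winning probability into the exact relation.

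Earlier undecidability results concern different settings. Capacity is uncomputable for channels with memory~\cite{EP}. The solvability of network coding problems and membership in the closure of the entropy cone are undecidable when the network, or the number of variables, is part of the input~\cite{Li,KY,Yashfe}. For quantum channels, arbitrarily many uses may be needed to detect a positive capacity~\cite{Cubitt}, and a restricted entanglement-assisted zero-error capacity is uncomputable~\cite{BMZ}. In classical secrecy, the work closest to our question studies when the secret key rate of a source is positive~\cite{Maurer,GGK,PGR}; it provides criteria and examples. Our one deep external ingredient is the strengthening of $\mathrm{MIP}^*=\mathrm{RE}$~\cite{MIP} by Bowen, Chapman and Vidick~\cite{BCV}. We use it only as a statement about matrices, given in Appendix~\ref{ap:matrix}.

All logarithms are natural. We write $|\cdot|$ for the Euclidean norm of a vector or the size of a set, and $\|\cdot\|_F$ for the Frobenius norm. A \emph{contraction} is a real matrix of operator norm at most one. A \emph{signed permutation} is a square matrix with exactly one nonzero entry, equal to $\pm1$, in each row and column.

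Section~\ref{sec:model} defines the model. Section~\ref{sec:main} states the undecidability theorem and the four results behind it. Section~\ref{sec:ex} treats a channel with one helper and the multiple access wiretap channel, and Section~\ref{sec:con} lists what remains open. The longer proofs are in the appendices.

\section{The Relay-Eavesdropper Channel with Deaf Helpers}\label{sec:model}

A channel with $k$ deaf helpers is a memoryless transition law $p(y,z|x_0,x_1,\dots,x_k)$ on finite alphabets. The source sends $X_0$, helper $j$ sends $X_j$, the destination receives $Y$, and the eavesdropper receives $Z$. The channel is \emph{rational} if all its transition probabilities are rational. This is the model of~\cite{LE} with $k$ relays whose received signals are constant. Hardness for it implies hardness for relays that listen.

A code of length $n$ consists of a stochastic encoder from a uniform message $W_1$ to $X_0^n$, a distribution of $X_j^n$ for each helper, and a decoder acting on $Y^n$. The terminals randomize privately, so $(W_1,X_0^n),X_1^n,\dots,X_k^n$ are independent. A rate is achievable if there are codes of that rate whose error probability and normalized leakage $I(W_1;Z^n)/n$ both tend to zero. The secrecy capacity $C_s$ is the supremum of the achievable rates.

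Define
\begin{equation}
\Delta_n=\sup\,\big[I(V;Y^n)-I(V;Z^n)\big]\ge0,
\end{equation}
where the supremum is over finite-valued $V$ and independent $(V,X_0^n),X_1^n,\dots,X_k^n$. Then
\begin{equation}\label{eq:multi}
C_s=\sup_n \Delta_n/n .
\end{equation}
The converse follows from Fano's inequality with $V=W_1$. For achievability, the helpers send independent blocks of length $n$, and the source applies~\cite{CK} to the resulting wiretap channel. By~\cite{Csiszar}, the same rates are achievable under the strong requirement $I(W_1;Z^n)\to0$.

\section{Main Results}\label{sec:main}

The central result is the following reduction.

\begin{thm}\label{thm:main}
There is an algorithm that maps each Turing machine $\mathsf T$ to a rational channel with three deaf helpers such that:
\begin{enumerate}
\item if $\mathsf T$ halts, then $C_s>0$;
\item if $\mathsf T$ does not halt, then $\Delta_n=0$ for every $n$, and so $C_s=0$.
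\end{enumerate}
In this channel, $Y$ is binary and depends only on one bit of the source input.
\end{thm}
\begin{proof}
Apply Theorem~\ref{thm:channel} below to the game produced by Theorem~\ref{thm:game}.
\end{proof}

\begin{cor}\label{cor:main}
Fix $k\ge3$ and consider rational channels with $k$ deaf helpers.
\begin{enumerate}
\item Deciding whether $C_s>0$ is equivalent to the halting problem.
\item When $C_s>0$, the least $n$ with $\Delta_n>0$ is not bounded by any computable function of the channel.
\item Every sound proof system with mechanically checkable proofs fails to prove $C_s=0$ for some channel for which this is true.
\end{enumerate}
\end{cor}
\begin{proof}
Helpers with one-letter alphabets extend Theorem~\ref{thm:main} to $k>3$. For fixed $n$, the condition $\Delta_n=0$ says that the less noisy relation holds for all helper distributions. By the $\chi^2$ criterion and Tarski's algorithm, this is decidable. Hence, by~\eqref{eq:multi}, the channels with $C_s>0$ can be enumerated. Together with Theorem~\ref{thm:main}, this proves the first claim. If either of the other claims failed, $C_s>0$ would be decidable.
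\end{proof}

We begin the reduction by relating secrecy to games. A $k$-player \emph{masked game} has finite question sets $\mathcal Q_j$, finite answer sets $\mathcal A_j$, a finite set of masks, and a rational payoff $v(m,q,a)\in[0,1]$. Here $m$ is a mask, $q=(q_1,\dots,q_k)$ and $a=(a_1,\dots,a_k)$. An $n$-round strategy consists of maps $f_j:\mathcal Q_j^n\to\mathcal A_j^n$. Given a mask string $m^n$ and questions $q^n$, its payoff is
\[
\prod_{i=1}^n v(m_i,q_i,a_i),
\]
where $q_i$ and $a_i$ collect the questions and answers of round $i$. Each player sees all of its own questions, but neither the masks nor the other questions.

\begin{define}
A masked game is \emph{$\omega$-bounded} if, for every $n$, every strategy and every mask string, the payoff averaged over uniform $q^n$ is at most $\omega^n$. It \emph{attains $\omega$ evenly} if there are $n$, a strategy and a distribution on mask strings such that, for every $q^n$, the payoff averaged over the masks is at least $\omega^n$.
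\end{define}

\begin{thm}\label{thm:channel}
Given a $k$-player masked game and rationals $0<\omega_0<\omega_1\le1$, one can compute a rational channel with $k$ deaf helpers such that:
\begin{enumerate}
\item if the game attains $\omega_1$ evenly, then $C_s>0$;
\item if the game is $\omega_0$-bounded, then $\Delta_n=0$ for every $n$.
\end{enumerate}
The output $Y$ is binary and depends only on one bit of the source input.
\end{thm}
\begin{proof}
See Appendix~\ref{ap:channel}.
\end{proof}

Two features of this construction deserve attention.
\begin{enumerate}
\item Nobody poses questions to a deaf helper. It chooses its questions together with its answers, and the decoys are what keep it from choosing favorable ones.
\item Winning many rounds usually requires some relation among the questions, which the eavesdropper could detect. The source supplies the masks in order to hide that relation.
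\end{enumerate}

To construct the game, we first express halting as a quadratic problem about one contraction. Let $L$ be an $an\times an$ matrix, viewed as an $a\times a$ array of $n\times n$ blocks. Let $B$ and $C$ be matrices with $2a$ columns. Whenever such a fixed matrix acts on block vectors or block matrices, it stands for its tensor product with $I_n$. Put
\begin{equation}
\Sigma_L=\begin{pmatrix}I&L^T\\L&I\end{pmatrix},\qquad
\Gamma(L)=\frac1n\,\|C\Sigma_LB^T\|_F^2 .
\end{equation}
Suppose $\{1,\dots,a\}$ is partitioned into \emph{cells} of size one or two. We call $L$ \emph{elementary} if it is block diagonal with respect to the cells, equals a signed permutation on each cell of size one, and has the form
\begin{equation}\label{eq:elem}
\frac15\begin{pmatrix}3I&4h\\4g&-3gh\end{pmatrix},\qquad g,h\text{ signed permutations},
\end{equation}
on each cell of size two. Elementary matrices are orthogonal.

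\begin{thm}\label{thm:matrix}
From a Turing machine $\mathsf T$ one can compute an integer $a$, a partition into cells, rational matrices $B,C$ and rationals $0<\gamma_0<\gamma_1$ such that:
\begin{enumerate}
\item if $\mathsf T$ halts, then $\Gamma(L)=\gamma_1$ for some $n$ and some elementary $L$;
\item if $\mathsf T$ does not halt, then $\Gamma(L)\le\gamma_0$ for every $n$ and every contraction $L$.
\end{enumerate}
\end{thm}
\begin{proof}
See Appendix~\ref{ap:matrix}.
\end{proof}

Next we give $\Gamma$ an operational meaning. Fix a perfect square $b$. A \emph{word} is an element of $\{\pm1\}^b$, and $\phi$ maps a word to the sum of its bits divided by $\sqrt b$. Let $U$ and $F$ be random $a\times n$ arrays of words. Applying $\phi$ to each word gives
\[
V=(\phi(U),\phi(F))\in\mathbb R^{2an}.
\]
For small $p>0$, the \emph{$p$-observation channel} takes $(U,F)$ and outputs, independently for each coordinate $e$ of $BV$,
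\begin{equation}\label{eq:obs}
W_e=\begin{cases}\pm1&\text{with probability }\frac p2\big(1\pm p\,(BV)_e\big),\\0&\text{with probability }1-p.\end{cases}
\end{equation}
The next result bounds the quality of any estimate of $CV$ from $W$. If $U$ and $F$ are each almost uniform, then no dependence between them does better than the best value of $\Gamma$.

\begin{thm}\label{thm:est}
Given $a,b$, rational $B,C$ and rationals $\gamma_0,\zeta>0$, one can compute rationals $p\in(0,\zeta)$ and $\eta>0$ for which~\eqref{eq:obs} is a valid channel and the following holds. Suppose that $\Gamma(L)\le\gamma_0$ for all contractions $L$ of all sizes. Let $n\ge1$, and let $(U,F,W)$ have any joint law such that
\[
H(U),\,H(F)\ge abn\ln2-\eta n,\qquad
\E\,D\big(P_{W|U,F}\,\big\|\,P^{\rm obs}_{W|U,F}\big)\le\eta n,
\]
where $P^{\rm obs}$ is the $p$-observation channel. Then
\begin{equation}\label{eq:est}
\E\big|\E[CV\mid W]\big|^2\le p^3(\gamma_0+\zeta)\,n .
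\end{equation}
\end{thm}
\begin{proof}
See Appendix~\ref{ap:est}.
\end{proof}

This suggests the roles of the three players. The first maps $U$ to $F$. The second recovers $U$ from $F$, which forces $F$ to have full entropy. The third estimates $CV$ from $W$.

\begin{thm}\label{thm:game}
From a Turing machine $\mathsf T$ one can compute a three-player masked game and rationals $0<\omega_0<\omega_1\le1$ such that the game attains $\omega_1$ evenly if $\mathsf T$ halts, and is $\omega_0$-bounded otherwise.
\end{thm}
\begin{proof}
See Appendix~\ref{ap:game}.
\end{proof}

The proof establishes the gap before the masks are added. Hence the limit of $\mathrm{val}(G^{\otimes n})^{1/n}$ is uncomputable for classical three-player games $G$ with independent uniform questions and a randomized referee. That repetition can help classical players is an old observation~\cite{Feige}, and this limit was determined for the CHSH game only recently~\cite{Ambainis}.

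\section{Examples}\label{sec:ex}

\subsection{A Single Binary Helper}

Theorem~\ref{thm:main} does not cover the single relay of~\cite{LE}. Even there, however, no fixed block length settles feasibility. Let all alphabets be $\{0,1\}$, let $0<\beta\le1/4$, and set
\[
Y=X_0\oplus N,\qquad Z=X_0\oplus X_1N',
\]
with independent $N\sim\mathrm{Bern}(1/4)$ and $N'\sim\mathrm{Bern}(\beta)$. For either helper symbol, the eavesdropper's channel is at least as good as the destination's.

\begin{thm}\label{thm:one}
For this channel, the NF rate of~\cite[Theorem~3]{LE} is zero, but $C_s>0$. Moreover, $\Delta_n=0$ whenever $\beta\le4^{-n-1}/n$.
\end{thm}
\begin{proof}
Since $Y$ is independent of the helper, the NF rate reduces to $[I(V_1;Y|V_2)-I(V_1;Z|V_2)]^+$, where $V_1$ and $V_2$ are the independent auxiliaries of the source and the helper. Given $V_2$, the eavesdropper has a binary symmetric channel with crossover probability at most $1/4$. So this rate is zero.

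Now let $V$ be a fair bit. The source sends i.i.d.\ $\mathrm{Bern}(\beta)$ symbols if $V=0$, and zeros if $V=1$. The helper sends $0^n$ or $1^n$ with equal probability. Whenever the helper's symbol equals $V$, the string $Z^n$ is i.i.d.\ $\mathrm{Bern}(\beta)$. Thus $H(V|Z^n)\ge\frac12\ln2$, whereas $H(V|Y^n)\to0$. By~\eqref{eq:multi}, $C_s>0$.

For the last claim, fix any helper distribution. Let $T_Y$ and $T_Z$ be the transition matrices from $X_0^n$ to $Y^n$ and to $Z^n$. In the maximum row-sum norm, $\|T_Z-I\|\le2n\beta$, so $\|T_Z^{-1}-I\|\le4n\beta\le4^{-n}$. The entries of $T_Y$ lie in $[4^{-n},1]$. Hence $T_Z^{-1}T_Y$ is a stochastic matrix, and $Y^n$ is a degraded version of $Z^n$.
\end{proof}

\subsection{The Multiple Access Wiretap Channel}

In the multiple access wiretap channel~\cite{TY}, every transmitter has a message that must be hidden from the eavesdropper.

\begin{cor}
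It is undecidable whether the secrecy capacity region of a rational four-user multiple access wiretap channel contains a nonzero point.
\end{cor}
\begin{proof}
Use the channel of Theorem~\ref{thm:main}. Three of the users do not affect $Y$, so their rates are zero. Their messages act as private randomness. The largest rate of the remaining user is therefore $C_s$.
\end{proof}

\section{Conclusions}\label{sec:con}

With three deaf helpers, the question of whether cooperation makes secrecy possible is as hard as the halting problem. No family of mechanically checkable inner and outer bounds can therefore locate the boundary between zero and positive secrecy capacity in general relay-eavesdropper networks.

We have not determined whether feasibility is decidable with one or two helpers. Theorem~\ref{thm:channel} holds for every $k$, so a two-player version of Theorem~\ref{thm:game} would settle the case of two. Our alphabets grow with the machine, and the problem for a fixed alphabet size also remains open. Finally, the positive capacities obtained here may be extremely small, so our argument does not address approximation of $C_s$ to a prescribed additive accuracy.

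\appendices

\section{Proof of Theorem~\ref{thm:channel}}\label{ap:channel}

\begin{enumerate}
\item \textbf{Parameters.}
Choose rationals $\theta>1$ and $\lambda,e_0\in(0,1)$ with $(\theta^k\omega_0)^{1-\lambda}<e_0<\omega_1$. Then choose rationals $e_1\in(\theta^{-\lambda},1)$ and $s\in(0,1)$ with $e_1^{1-s}<\omega_1^s$. For an integer $\ell$ and $x\in\{0,1\}$, put
\[
K=\theta^\ell-1,\qquad \epsilon_x=e_x^\ell,\qquad \Omega_x=\omega_x^\ell .
\]
For all large $\ell$ we have $\epsilon_0+\epsilon_1<1$ and
\begin{align}
\big((K+1)^k\Omega_0\big)^{1-\lambda}\le\epsilon_0,\qquad (k/K)^\lambda&\le\epsilon_1,\label{eq:p1}\\
\epsilon_0^s+\epsilon_1^{1-s}&\le\Omega_1^s/4.\label{eq:p2}
\end{align}
Find such an $\ell$ by search, and group $\ell$ rounds of the game into one. In the two cases of the theorem, the new game attains $\Omega_1$ evenly or is $\Omega_0$-bounded, respectively. From now on $\mathcal Q_j$, $\mathcal A_j$ and $v$ refer to the new game.

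\item \textbf{The channel.}
The source inputs a bit $X$ and a mask $M$. Helper $j$ inputs a question $Q_j$ and an answer $A_j$. The destination receives $X$, flipped with probability $\epsilon_X$. The channel draws a uniform \emph{decoy} $Q'_j\in\mathcal Q_j$ for each $j$. The eavesdropper receives three things:
\begin{itemize}
\item for each $j$, the ordered pair $(Q_j,Q'_j)$ if $X=0$, and $(Q'_j,Q_j)$ if $X=1$;
\item a flag, which is always on if $X=1$, and is on with probability $v(M,Q,A)$ if $X=0$;
\item a copy of $X$ that is erased with probability $1/2$.
\end{itemize}
All random choices made by the channel are independent.

\item \textbf{Positive secrecy rate.}
Suppose that the game attains $\Omega_1$ evenly. By independent repetition, it does so for arbitrarily large $n$. The helpers choose uniform questions and answer them according to that strategy. Let $V$ be a bit with $\Pr\{V=1\}=\pi$, where $\pi=(1-\pi)\Omega_1^n$. The source sends $X_i=V$ for all $i$ and draws the masks from the prescribed distribution.

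Consider the outputs $z^n$ in which every flag is on and every copy of $X$ is erased. Each of them satisfies
\[
\Pr\{z^n|V=1\}=2^{-n}\prod_j|\mathcal Q_j|^{-2n},\qquad
\Pr\{z^n|V=0\}\ge\Omega_1^n\Pr\{z^n|V=1\}.
\]
The inequality holds because the payoff is at least $\Omega_1^n$ for every question string. Any guess of $V$ from $Z^n$ therefore errs with probability at least $\pi2^{-n}$. It follows that $H(V|Z^n)\ge\pi2^{-n}$.

By~\eqref{eq:p2}, the best guess from $Y^n$ errs with probability at most
\[
\sum_{y^n}\Pr\{y^n,V=0\}^s\Pr\{y^n,V=1\}^{1-s}
\le\pi\,\Omega_1^{-ns}(\epsilon_0^s+\epsilon_1^{1-s})^n\le\pi4^{-n}.
\]
Since $\ln(1/\pi)=O(n)$, Fano's inequality gives $H(V|Y^n)=O(n\pi4^{-n})$. Thus $\Delta_n>0$ for some $n$, and $C_s>0$.

\item \textbf{The eavesdropper's guess.}
For the rest of the proof, suppose that the game is $\Omega_0$-bounded. Fix $n$ and arbitrary input distributions for the helpers. Whatever the source sends, the eavesdropper knows the unordered pairs $T_{j,i}=\{Q_{j,i},Q'_{j,i}\}$. Call $w\in\mathcal Q_j$ \emph{heavy} for helper $j$ at time $i$ if
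\[
\Pr\{Q_{j,i}=w\mid T_{j,1},\dots,T_{j,i-1}\}>K/|\mathcal Q_j|,
\]
and \emph{light} otherwise. Set $\hat X_i=1$ if the flag at time $i$ is on and the first entries of all $k$ ordered pairs are light. Otherwise set $\hat X_i=0$.

Fix a source input $(x^n,m^n)$, and let $\mathcal E=\{i:\hat X_i\ne x_i\}$. We claim that
\begin{equation}\label{eq:spread}
\Pr\{S\subseteq\mathcal E\}\le\prod_{i\in S}\epsilon_{x_i}\qquad\text{for every }S\subseteq\{1,\dots,n\}.
\end{equation}
This is a spread condition in the sense of Talagrand~\cite{Talagrand}. To prove it, split $S$ into $S_0$ and $S_1$ according to the value of $x_i$.

An error at $i\in S_1$ requires some decoy to be heavy. The heavy values are determined by the past and form at most a fraction $1/K$ of each $\mathcal Q_j$. The decoys are drawn afresh at each time, so
\begin{equation}\label{eq:s1}
\Pr\{S_1\subseteq\mathcal E\}\le(k/K)^{|S_1|}.
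\end{equation}

An error at $i\in S_0$ requires the flag to be on and every $Q_{j,i}$ to be light. Let $\mu_j(w,a)$ be the probability that helper $j$ sends the questions $w$ and the answers $a$ on $S_0$, and that all these questions are light. On this event, for every $i\in S_0$, the value $w_i$ is light and belongs to $T_{j,i}$. Given $T_{j,1},\dots,T_{j,i-1}$, that has probability at most $(K+1)/|\mathcal Q_j|$. Hence
\[
\sum_a\mu_j(w,a)\le\Big(\frac{K+1}{|\mathcal Q_j|}\Big)^{|S_0|}.
\]
So $\mu_j$ is at most $(K+1)^{|S_0|}$ times the joint law of uniform questions and the answers of some randomized strategy. The helpers and their decoys are independent, and a randomized strategy is a mixture of deterministic ones. Boundedness for $|S_0|$ rounds now gives
\begin{equation}\label{eq:s0}
\Pr\{S_0\subseteq\mathcal E\}\le\big((K+1)^k\Omega_0\big)^{|S_0|}.
\end{equation}
The probability in~\eqref{eq:spread} is at most the geometric mean of the bounds~\eqref{eq:s0} and~\eqref{eq:s1}, taken with weights $1-\lambda$ and $\lambda$. The claim follows from~\eqref{eq:p1}.

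\item \textbf{Comparison of second moments.}
Let $\tilde Y_i=(Y_i-\epsilon_0)/(1-\epsilon_0-\epsilon_1)$. Given the source input, these variables are independent, with mean $x_i$ and variance
\[
\frac{\epsilon_{x_i}(1-\epsilon_{x_i})}{(1-\epsilon_0-\epsilon_1)^2}\ge\epsilon_{x_i}.
\]
The eavesdropper forms $\tilde Z_i=\hat X_i$ if its copy of $x_i$ is erased, and $\tilde Z_i=2x_i-\hat X_i$ otherwise. Then
\[
\tilde Z_i-x_i=\xi_i(\hat X_i-x_i),
\]
where the $\xi_i$ are independent fair signs, independent of $\hat X^n$.

Every real function of $Y^n$ equals $g(\tilde Y^n)$ for some multilinear polynomial $g$. Expand $g$ around $x^n$ as
\[
g(t)=\sum_Sg_S\prod_{i\in S}(t_i-x_i).
\]
The products for different $S$ are orthogonal, both when $t=\tilde Y^n$ and when $t=\tilde Z^n$. So $g(\tilde Y^n)$ and $g(\tilde Z^n)$ both have mean $g_\emptyset$. By~\eqref{eq:spread},
\[
\E\,g(\tilde Z^n)^2=\sum_Sg_S^2\Pr\{S\subseteq\mathcal E\}
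\le\sum_Sg_S^2\prod_{i\in S}\epsilon_{x_i}\le\E\,g(\tilde Y^n)^2 .
\]
Thus every function of $Y^n$ has a counterpart that is a function of $Z^n$ and that, for every source input, has the same mean and no larger second moment.

\item \textbf{Equivocation.}
We conclude with the concavity criterion of~\cite{vanDijk,MP}. Let $P_t=(1-t)P_0+tP_1$ be a segment of distributions on source input strings, with expectations $\E_t$. For $0<t<1$,
\[
-\frac{d^2}{dt^2}H(Y^n)=\sum_{y^n}\frac{(P_1(y^n)-P_0(y^n))^2}{P_t(y^n)}
=\max_\psi\big\{2\E_1\psi-2\E_0\psi-\E_t\psi^2\big\},
\]
where $\psi$ ranges over functions of $Y^n$. The same formula holds for $Z^n$, and by the previous step its maximum is at least as large. Hence $H(Z^n)-H(Y^n)$ is concave in the source distribution. Jensen's inequality gives
\[
H(Z^n)-H(Y^n)\ge H(Z^n|V)-H(Y^n|V),
\]
that is, $I(V;Y^n)\le I(V;Z^n)$. Therefore $\Delta_n=0$.\hfill$\blacksquare$
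\end{enumerate}

\section{Proof of Theorem~\ref{thm:matrix}}\label{ap:matrix}

Write $\tau=\frac1n\tr$ and $\|G\|^2=\tau(G^TG)$, also for block matrices. In this appendix, the constants in $O(\cdot)$ are computable from $\mathsf T$ and do not depend on $n$.

A \emph{nonlocal game} consists of a finite set of questions $x$, answer sets $\mathbb F_2^{\ell_x}$, a rational distribution $\mu$ on pairs of questions, and a predicate $\mathrm{acc}$ with values in $\{0,1\}$. An $n$-dimensional \emph{synchronous strategy} assigns to each $x$ a unitary representation $O_x$ of the additive group $\mathbb F_2^{\ell_x}$ on $\mathbb C^n$. Equivalently, it assigns the projective measurement
\[
P^x_c=2^{-\ell_x}\sum_\alpha(-1)^{c\cdot\alpha}O_x(\alpha).
\]
Its value is $\sum_{x,y,c,c'}\mu(x,y)\,\mathrm{acc}(x,y,c,c')\,\tau(P^x_cP^y_{c'})$. We need the following part of the main theorem of~\cite{BCV}.

\begin{thm}[{\cite[Theorem~1.1]{BCV}}]\label{thm:bcv}
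There is an algorithm that maps a Turing machine $\mathsf T$ to a nonlocal game with the following properties. If $\mathsf T$ halts, there is a synchronous strategy of value $1$ in which every $O_x(\alpha)$ is a signed permutation. If $\mathsf T$ does not halt, every finite-dimensional synchronous strategy has value at most $1/2$.
\end{thm}

The rounding in Step~1 is a standard stability argument, as in~\cite{Slofstra}. Step~2 encodes products by inner products of orthogonal matrices, in the spirit of~\cite{DJ}.

\begin{enumerate}
\item \textbf{Relations.}
Introduce unknown real orthogonal matrices $g_{x,\alpha}$ and $g_{x,\alpha,y,\beta}$, with the relations
\[
g_{x,\alpha}g_{x,\beta}=g_{x,\alpha+\beta},\qquad g_{x,\alpha}g_{y,\beta}=g_{x,\alpha,y,\beta}.
\]
For an exact solution, the value of the strategy $O_x(\alpha)=g_{x,\alpha}$ is a rational linear combination $f(g)$ of the traces $\tau(g_{x,\alpha,y,\beta})$. We claim that, if $\mathsf T$ does not halt and each relation holds to within $\delta$ in the norm $\|\cdot\|$, then
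\begin{equation}\label{eq:round}
f(g)\le\tfrac12+O(\delta).
\end{equation}

Fix $x$, and let $h_1,\dots,h_{\ell_x}$ be the matrices $g_{x,\alpha}$ at the unit vectors $\alpha$. Up to $O(\delta)$, we have $g_{x,0}=I$, $h_i=h_i^T$ and $h_ih_j=h_jh_i$. Suppose that commuting symmetric orthogonal matrices $O_1,\dots,O_{i-1}$ have been found within $O(\delta)$ of $h_1,\dots,h_{i-1}$. Average $(h_i+h_i^T)/2$ under conjugation by the finite group they generate. The result $H$ is symmetric, commutes with that group, and is within $O(\delta)$ of $h_i$. Put $O_i=\operatorname{sgn}H$, with $\operatorname{sgn}0=1$. This matrix also commutes with the group. It is an orthogonal matrix nearest to $H$, so $\|O_i-H\|\le\|h_i-H\|=O(\delta)$.

Products of the $O_i$ form an exact representation within $O(\delta)$ of the matrices $g_{x,\alpha}$. Doing this for every $x$ and applying Theorem~\ref{thm:bcv} proves~\eqref{eq:round}.

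Now replace each occurrence of an unknown in a relation by a fresh copy, tied to the original by an equality. This gives unknowns $g_1,\dots,g_m$, equalities $g_i=g_j$, and product relations $g_ig_j=g_l$ with $i,j,l$ distinct. The bound~\eqref{eq:round} still holds.

\item \textbf{Cells.}
Take $m+1$ cells of size one, and one cell of size two for each product relation. In this step, let $L$ be orthogonal and block diagonal with respect to the cells. Call its blocks on the small cells $G_0,\dots,G_m$, and put $g_i=G_0^TG_i$. For a relation $g_ig_j=g_l$, let $R$ be the block on the corresponding cell, and put
\[
R^\circ=\frac15\begin{pmatrix}3G_0&4G_j\\4G_i&-3G_l\end{pmatrix}.
\]
Define the penalty
\[
\Pi(L)=\sum_{\text{equalities}}\|G_i-G_j\|^2+\sum_{\text{products}}\|R-R^\circ\|^2 .
\]
The upper right block of $(R^\circ)^TR^\circ$ is $\frac{12}{25}(g_j-g_i^Tg_l)$. Since $R^TR=I$ and $R^\circ$ has operator norm at most $2$, all relations hold to within $O(\sqrt{\Pi(L)})$. By~\eqref{eq:round}, we can compute an integer $\Lambda$ such that
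\[
f(g)-\Lambda\Pi(L)\le\tfrac34\qquad\text{if $\mathsf T$ does not halt.}
\]
If $\mathsf T$ halts, take $G_0=I$, let the $G_i$ be the signed permutations given by Theorem~\ref{thm:bcv}, and take $R=R^\circ$. Then $L$ is elementary and $f(g)-\Lambda\Pi(L)=1$.

We have $\|G_i\|^2=1$ and $\|R\|^2=\|R^\circ\|^2=2$. Expanding the squares shows that $f-\Lambda\Pi$ is a rational constant plus a sum with at most one term for each unordered pair of distinct cells. Each term has the form $w\,\tau(L_{j'l'}L_{jl}^T)$, where $w$ is rational, $j,l$ lie in one cell, and $j',l'$ lie in the other.

Define symmetric $a\times a$ matrices $M_1,M_2$ as follows. For each such term, set
\[
(M_1)_{jj'}=(M_1)_{j'j}=w/2,\qquad (M_2)_{ll'}=(M_2)_{l'l}=1 .
\]
The other off-diagonal entries are zero. All diagonal entries equal one integer, chosen so that both matrices are positive definite. For every $L$ considered in this step,
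\begin{equation}\label{eq:psi}
\Psi(L):=\tau(M_1LM_2L^T)=\psi+f(g)-\Lambda\Pi(L),
\end{equation}
where $\psi$ is a computable rational constant.

\item \textbf{General contractions.}
Number the cells $1,2,\dots$, and let $D=\diag(d_1,\dots,d_a)$, where $d_j$ is the number of the cell containing $j$. For any contraction $L$,
\begin{align*}
\delta^2:=\tr D^2-\tau(DLDL^T)
&=\frac12\sum_{j,l}(d_j-d_l)^2\|L_{jl}\|^2
+\frac12\sum_jd_j^2\Big(1-\sum_l\|L_{jl}\|^2\Big)\\
&\quad+\frac12\sum_ld_l^2\Big(1-\sum_j\|L_{jl}\|^2\Big),
\end{align*}
and every term on the right is nonnegative. So the blocks that join different cells have total squared norm at most $2\delta^2$. Deleting them leaves a contraction $L_0$ with $a-\|L_0\|^2\le4\delta^2$. Replacing the singular values of $L_0$ by $1$, cell by cell, moves it by at most $2\delta$. Thus $L$ is within $O(\delta)$ of a matrix of the kind treated in Step~2.

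The function $\Psi$ is $O(1)$-Lipschitz on contractions. So, if $\mathsf T$ does not halt,
\[
\tau(DLDL^T)+\epsilon\Psi(L)\le\tr D^2-\delta^2+\epsilon\big(\psi+\tfrac34+O(\delta)\big)
\le\tr D^2+\epsilon\big(\psi+\tfrac78\big)
\]
for every $\epsilon>0$ below a computable threshold.

\item \textbf{Choice of $B$ and $C$.}
Fix such a rational $\epsilon$. Every positive definite rational matrix can be written effectively as $B^TB$ with $B$ rational and rectangular: diagonalize the quadratic form over $\mathbb Q$ and write each coefficient as a sum of rational squares. Choose
\[
B^TB=\diag(M_2,D),\qquad C^TC=\diag(D,\epsilon M_1).
\]
Then
\[
\Gamma(L)=\tr(M_2D)+\epsilon\tr(DM_1)+\tau(DLDL^T)+\epsilon\Psi(L).
\]
Take $\gamma_1=\tr(M_2D)+\epsilon\tr(DM_1)+\tr D^2+\epsilon(\psi+1)$ and $\gamma_0=\gamma_1-\epsilon/8$. Both are positive if $\epsilon$ is small enough. Since $\delta=0$ for an elementary $L$, Steps~2 and~3 give the two assertions.\hfill$\blacksquare$
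\end{enumerate}

\section{Proof of Theorem~\ref{thm:est}}\label{ap:est}

Here the constants in $O(\cdot)$ are computable from $a,b,B,C,\gamma_0$ alone. Let $N=abn$, and regard $U$ and $F$ as vectors in $\{\pm1\}^N$. Then $V=(\Phi U,\Phi F)$ for a matrix $\Phi$ with $\Phi\Phi^T=I$.

For a string $T$ of $m$ bits, define its \emph{deficit} given $\Xi$ by $\df(T|\Xi)=m\ln2-H(T|\Xi)$. Deleting bits cannot increase the deficit. A sign with mean $x$ has deficit at least $x^2/2$. Subadditivity of entropy therefore gives
\begin{equation}\label{eq:mean}
\E\big|\E[T|\Xi]\big|^2\le2\df(T|\Xi),\qquad
\E\big|\E[V|\Xi]\big|^2\le2\df(U|\Xi)+2\df(F|\Xi).
\end{equation}

We shall reveal a few bits at a random scale. Let $J\ge2$ be an integer, and put $\sigma_j=4^{-J-j}$ and $d=\sigma_J^2$. Independently of everything else, make the following choices. Draw $j$ uniformly from $\{1,\dots,J\}$, and draw $(s,r)$ uniformly from $[\sigma_j,2\sigma_j]^2$. Form sets $S,R\subseteq\{1,\dots,N\}$ by including each index independently, with probabilities $s$ and $r$ respectively. Let $P$ consist of these choices together with the bits $U_S$ and $F_R$. Conditioning on $P$ raises the deficit of $U$ or $F$ by at most $\E(s+r)N\ln2\le N/J$.

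The first lemma is a two-string variant of the pinning lemma of~\cite{Montanari,RT}.

\begin{lem}\label{lem:pin}
If $\df(U|\Xi)\le dN$ and $\df(F|\Xi)\le dN$, then
\[
\E\|\Cov(U|\Xi,P)-I\|_F^2+\E\|\Cov(F|\Xi,P)-I\|_F^2=O(N/J).
\]
\end{lem}
\begin{proof}
For fixed $s,r\in[0,1]$, let $\theta(s,r)$ be the average of $\df(U_S,F_R|\Xi)/N$ over $S$ and $R$. This is a polynomial in $s$ and $r$. Differentiating twice and using Pinsker's inequality, we get
\begin{align}
N\,\partial_s^2\theta&=\sum_{e\ne e'}\E_{S,R}\,I\big(U_e;U_{e'}\,\big|\,U_{S\setminus\{e,e'\}},F_R,\Xi\big)\nonumber\\
&\ge\frac12\sum_{e\ne e'}\E\,\Cov(U_e,U_{e'}|U_S,F_R,\Xi)^2.\label{eq:second}
\end{align}
Here we used that the covariance vanishes when $e$ or $e'$ lies in $S$. Thus $\theta$ is convex in $s$, and by symmetry in $r$.

We have $\theta(s,0)\le d$, $\theta(0,r)\le d$ and $\theta(s,1)\le d+s$. Convexity in $r$ gives $0\le\theta\le d+sr$. Hence
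\[
h(s,r)=\frac{\theta(s,r)-d}{sr}
\]
lies in $[-1,1]$ when $s,r\ge\sigma_J$. Also,
\[
r\,\partial_sh=\frac{s\,\partial_s\theta-\theta+d}{s^2}\ge\frac1{s^2}\int_0^sy\,\partial_s^2\theta(y,r)\,dy\ge0 .
\]
So $h$ is nondecreasing in $s$, and likewise in $r$. Let $\sigma=\sigma_j$ and $r\in[\sigma,2\sigma]$. Integrating the last display over $s\in[2\sigma,4\sigma]$ gives
\[
\frac1\sigma\int_\sigma^{2\sigma}\partial_s^2\theta(y,r)\,dy\le8\big[h(4\sigma,4\sigma)-h(\sigma,\sigma)\big].
\]
The right side telescopes over $j$. So the average of $\partial_s^2\theta$ over $(j,s,r)$ is at most $16/J$. By~\eqref{eq:second}, the off-diagonal entries of $\Cov(U|\Xi,P)$ contribute at most $32N/J$. By~\eqref{eq:mean}, the diagonal entries contribute
\[
\E\sum_e\E[U_e|\Xi,P]^4\le2\df(U|\Xi,P)\le2dN+2N/J .
\]
The argument for $F$ is the same.
\end{proof}

\begin{lem}\label{lem:psd}
Let $\Sigma$ be a positive semidefinite $2\times2$ block matrix whose diagonal blocks $\Sigma_1,\Sigma_2$ have equal size. Put $\delta_i=\|\Sigma_i-I\|_F$. Then $\|\Sigma-\Sigma_L\|_F\le4(\delta_1+\delta_2)$ for some contraction $L$.
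\end{lem}
\begin{proof}
By positivity, the lower left block equals $\Sigma_2^{1/2}L\Sigma_1^{1/2}$ for some contraction $L$. With $E_i=\Sigma_i^{1/2}-I$, this block differs from $L$ by $E_2L+LE_1+E_2LE_1$. For $\lambda\ge0$, both $|\sqrt\lambda-1|$ and $(\sqrt\lambda-1)^2$ are at most $|\lambda-1|$. So $\|E_i\|_F\le\delta_i$, and the Schatten $4$-norm of $E_i$ is at most $\sqrt{\delta_i}$. By H\"older's inequality, the difference has Frobenius norm at most $\delta_1+\delta_2+\sqrt{\delta_1\delta_2}$. Adding up the four blocks proves the lemma.
\end{proof}

We can now prove the theorem.

\begin{enumerate}
\item \textbf{An exact observation.}
Let $W^*$ be an exact output of the $p$-observation channel. If $\Xi\to(U,F)\to W^*$ is a Markov chain, then
\begin{equation}\label{eq:info}
I(\Xi;W^*)\le p^3\,\E\big|\E[BV|\Xi,W^*]\big|^2 .
\end{equation}
Indeed, the left side is at most the expected divergence of $P_{W^*|\Xi}$ from the law~\eqref{eq:obs} with $V=0$. Expand this divergence by the chain rule. Coordinate $e$ contributes at most $p^3\,\E\big(\E[(BV)_e|\Xi,W^*_{<e}]\big)^2$, and Jensen's inequality gives~\eqref{eq:info}. In particular, $I(U,F;W^*)=O(p^3n)$.

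Let $N'=O(n)$ be the length of $W$. Marton's inequality~\cite{Marton} states that a law at divergence $\mathsf D$ from a product law on $N'$ coordinates can be coupled to it with expected Hamming distance at most $\sqrt{N'\mathsf D/2}$. Apply it for each value of $(U,F)$. This couples $W$ and $W^*$ so that they differ in an expected fraction at most $\sqrt\eta$ of the coordinates. For $\eta\le1/4$, Fano's inequality gives
\[
H(W|W^*)\le N'\big(h_2(\sqrt\eta)+\sqrt\eta\ln2\big),
\]
where $h_2$ is the binary entropy function.

\item \textbf{Parameters.}
The integer $J$ will be fixed at the end. Given $J$, choose $p<\min\{\zeta,1/J\}$ so small that $p|(BV)_e|\le1/J$ always holds and $I(U,F;W^*)\le dN/2$. Then choose $\eta\le\min\{d/2,p^3/J\}$ so small that
\begin{equation}\label{eq:close}
H(W|W^*)\le p^3\sigma_Jn/J .
\end{equation}
These choices depend neither on $n$ nor on the law of $(U,F,W)$. Write $\E[CV|P,W^*,W]=T_1+T_2+T_3$, where
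\begin{align*}
T_1&=\E[CV|P],\\
T_2&=\E[CV|P,W^*]-\E[CV|P],\\
T_3&=\E[CV|P,W^*,W]-\E[CV|P,W^*].
\end{align*}
Then $\E[CV|W]=\E[T_1+T_2+T_3|W]$. We bound the three parts separately.

\item \textbf{The first part.}
Draw $(U',F')$ from the conditional law of $(U,F)$ given $P$, using fresh randomness, and define $V'$ from it as before. Then $\E[T_1|W]=\E[CV'|W]$. By~\eqref{eq:info}, \eqref{eq:mean} and~\eqref{eq:close},
\[
I(U',F';W)\le I(P;W)\le I(P;W^*)+H(W|W^*)=O(p^3n/J).
\]
The pair $(U',F')$ has the same law as $(U,F)$. So $\df(U'|W)$ and $\df(F'|W)$ are $O(p^3n/J)$. By~\eqref{eq:mean},
\[
\E\big|\E[T_1|W]\big|^2=O(p^3n/J).
\]

\item \textbf{The second part.}
Let $\tilde W_e$ be signs that, given $(U,F)$, are independent with means $p(BV)_e$. For $t\in[0,p]$, let $W^{(t)}$ reveal each of them independently with probability $t$. Then $(U,F,P,W^{(p)})$ has the same law as $(U,F,P,W^*)$. Put
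\[
m(t)=\E\big|\E[CV|P,W^{(t)}]\big|^2,
\]
so that $\E|T_2|^2=m(p)-m(0)$.

A conditional expectation given one additional sign is an affine function of that sign. Differentiating in the revealing probability therefore gives
\[
m'(t)=\frac1{1-t}\,\E\sum_{e\text{ not revealed}}
\frac{\big|\Cov(CV,\tilde W_e|P,W^{(t)})\big|^2}{\Var(\tilde W_e|P,W^{(t)})}.
\]
Let $\Sigma^{(t)}=\Cov(V|P,W^{(t)})$. For an unrevealed $e$, the covariance in the numerator is $p$ times column $e$ of $C\Sigma^{(t)}B^T$, and the denominator is at least $1-J^{-2}$. Hence
\[
m'(t)\le p^2\big(1+O(1/J)\big)\,\E\|C\Sigma^{(t)}B^T\|_F^2 .
\]
By Step~2, Lemma~\ref{lem:pin} applies with $\Xi=W^{(t)}$. Since $\Phi\Phi^T=I$, both diagonal blocks of $\Sigma^{(t)}$ have expected squared Frobenius distance $O(n/J)$ from $I$. Apply Lemma~\ref{lem:psd} and the hypothesis on $\Gamma$ to each realization of $\Sigma^{(t)}$, and integrate over $t$. This gives
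\[
\E|T_2|^2\le p^3n\big(\gamma_0+O(J^{-1/2})\big).
\]

\item \textbf{The third part.}
For fixed $s$ and $r$,
\[
\sum_e\E_{S,R}\,I(U_e;W|W^*,U_S,F_R)\le-\partial_s\,\E_{S,R}\,H(W|W^*,U_S,F_R).
\]
The average of the right side over $s\in[\sigma_j,2\sigma_j]$ is at most $H(W|W^*)/\sigma_J$. The same holds for the bits of $F$, with $r$ in place of $s$. Pinsker's inequality and~\eqref{eq:close} now give $\E|T_3|^2=O(p^3n/J)$.
\end{enumerate}

By Jensen's inequality and the triangle inequality in $L^2$,
\[
\E\big|\E[CV|W]\big|^2\le p^3n\big(\gamma_0+O(J^{-1/2})\big).
\]
A sufficiently large, computable $J$ gives~\eqref{eq:est}.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:game}}\label{ap:game}

Take $a,B,C,\gamma_0,\gamma_1$ and the cells from Theorem~\ref{thm:matrix}. Let $\zeta\in(0,1)$ be a small rational, to be fixed in Step~2. The constants in $O(\cdot)$ depend only on $a,B,C$; in particular, they do not depend on $b$. A subscript $i$ denotes the part of an array that belongs to round $i$.

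\begin{enumerate}
\item \textbf{A discrete rotation.}
Let $O=\frac15\left(\begin{smallmatrix}3&4\\4&-3\end{smallmatrix}\right)$. For large $b$ there is a bijection $\vartheta$ on pairs of words such that, for a uniform pair $(u,u')$,
\begin{equation}\label{eq:rot}
\E\big|\phi(\vartheta(u,u'))-O\phi(u,u')\big|^2\le\zeta^2 .
\end{equation}
To see this, note that $\phi(u,u')$ and $O\phi(u,u')$ both converge to the standard Gaussian law in the plane, together with their second moments. So their quadratic Wasserstein distance tends to zero. By Birkhoff's theorem, an optimal coupling of two uniform pairs of words can be taken to be a bijection.

Find a perfect square $b$ and a bijection $\vartheta$ satisfying~\eqref{eq:rot} by search. Then take $p$ and $\eta$ from Theorem~\ref{thm:est}.

\item \textbf{The intended maps.}
Let $L$ be elementary. A signed permutation acts on a row of $n$ words by permuting and negating them, and this action commutes with $\phi$. Define a bijection $U\mapsto F$ cell by cell. On a cell of size one, apply the signed permutation. On a cell of the form~\eqref{eq:elem}, with input rows $(u,u')$, compute $(z,z')=\vartheta(u,hu')$ round by round and output $(z,gz')$.

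Let $U$ be uniform, so that $F$ is uniform too. The matrix~\eqref{eq:elem} equals $\diag(I,g)\,O\,\diag(I,h)$. Hence~\eqref{eq:rot} gives
\[
\E|\phi(F)-L\phi(U)|^2\le a\zeta^2n .
\]
The matrix $\Sigma=\E VV^T$ has identity diagonal blocks, so its operator norm is at most $2$. Bessel's inequality gives $\|\Sigma-\Sigma_L\|_F=O(\zeta\sqrt n)$.

Let $W$ be the output of the $p$-observation channel, and define the estimate
\[
G=p\,C\Sigma_LB^TW .
\]
We have $\E[W|V]=p^2BV$ and $\E WW^T\preceq(p+O(p^4))I$. Therefore
\[
\E\langle G,CV\rangle=p^3n\big(\Gamma(L)+O(\zeta)\big),\qquad
\E|G|^2\le p^3n\big(\Gamma(L)+O(p^3)\big).
\]
Define the reward of round $i$ by
\begin{equation}\label{eq:reward}
\rho_i=2\langle G_i,CV_i\rangle-|G_i|^2 .
\end{equation}
Since $p<\zeta$, we can fix $\zeta$ in advance so that $\Gamma(L)=\gamma_1$ implies
\begin{equation}\label{eq:honest}
\E\sum_i\rho_i\ge p^3(\gamma_0+3\zeta)\,n .
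\end{equation}

\item \textbf{Affine answers.}
Bit strings form a group under coordinatewise multiplication. Call a map between such groups \emph{affine} if it is a homomorphism times a constant string. Encode the symbols $1,-1,0$ of $W$ as $(1,1),(-1,-1),(1,-1)$, and read any pair of bits as its average. Negating both bits then negates the symbol.

We claim that the maps $U\mapsto F$, $F\mapsto U$ and $W\mapsto G$ each consist of an affine map followed by a round-by-round map. These round-by-round maps $\Theta_1,\Theta_2,\Theta_3$ are computable and depend on neither $n$ nor $L$.

Consider $U\mapsto F$. On a cell of size one, the affine map supplies the output word itself. On a cell of size two, let $i'$ be the position that $g$ moves to $i$. In round $i$, the affine map supplies the pair $(u_i,(hu')_i)$, the pair $(u_{i'},(hu')_{i'})$, and the sign $g_{ii'}$. From these, $\Theta_1$ computes $z_i$ and $(gz')_i$ by applying $\vartheta$ twice. The inverse map $F\mapsto U$ has the same form, with $(\vartheta,h,g)$ replaced by $(\vartheta^{-1},g^{-1},h^{-1})$.

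Finally, each $n\times n$ block of $L$ is a signed permutation times a rational number that is determined by the cells. So each coordinate of $G_i$ is a fixed rational linear combination of a fixed number of symbols $\pm W_e$. The affine map supplies these symbols, and $\Theta_3$ forms the combinations. This proves the claim.

\item \textbf{The game without masks.}
In round $i$, the three players receive $U_i$, $F_i$ and the bit pairs representing $W_i$, respectively. These questions are independent and uniform. Player $j$ answers with a bit string $A_{j,i}$ in the domain of $\Theta_j$. Put $G_i=\Theta_3(A_{3,i})$, and define $\rho_i$ by~\eqref{eq:reward}.

Let $\rho_{\max}$ be a rational upper bound on $p^3(\gamma_0+3\zeta)$ and on all possible values of $|\rho_i|$. Choose a rational $\kappa>0$ with
\[
\kappa\rho_{\max}\le\min\{\eta,1/2\},\qquad \kappa\rho_{\max}^2\le p^3\zeta .
\]
The payoff of round $i$ is
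\[
v_0=\tfrac12\,\mathbf 1\{\Theta_1(A_{1,i})=F_i\}\;\mathbf 1\{\Theta_2(A_{2,i})=U_i\}\;
P^{\rm obs}(W_i|U_i,F_i)\,(1+\kappa\rho_i),
\]
where the unused pair $(-1,1)$ has probability zero under $P^{\rm obs}$. This payoff is rational and lies in $[0,1]$.

Given an $n$-round strategy, let $\nu$ be the law under which $U$ is uniform, $F=\Theta_1(f_1(U))$, and $W$ is the output of the observation channel. Let $\mathcal R$ be the event $\Theta_2(f_2(F))=U$. The expected payoff of the strategy is $c^n\mathcal Z$, where
\[
c=\frac1{2|\mathcal Q_2||\mathcal Q_3|},\qquad
\mathcal Z=\E_\nu\Big[\mathbf 1_{\mathcal R}\prod_i(1+\kappa\rho_i)\Big].
\]

\item \textbf{The gap.}
Suppose that $\mathsf T$ halts. Use the affine strategy of Step~3 for the elementary $L$ of Theorem~\ref{thm:matrix}. Then $\mathcal R$ always holds. For $|x|\le1/2$ we have $\ln(1+x)\ge x-x^2$. Jensen's inequality and~\eqref{eq:honest} therefore give
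\[
\ln\mathcal Z\ge\kappa p^3(\gamma_0+2\zeta)\,n .
\]

Suppose that $\mathsf T$ does not halt. We claim that every strategy, for every $n$, has
\[
\ln\mathcal Z\le\kappa p^3(\gamma_0+\zeta)\,n .
\]
Assume otherwise. Let $\mu$ be the probability law proportional to $\mathbf 1_{\mathcal R}\,e^{\kappa\sum_i\rho_i}\,\nu$. Since $1+x\le e^x$,
\[
\kappa\,\E_\mu\sum_i\rho_i-D(\mu\|\nu)\ge\ln\mathcal Z>\kappa p^3(\gamma_0+\zeta)\,n>0 .
\]
In particular, $D(\mu\|\nu)\le\kappa\rho_{\max}n\le\eta n$. By the chain rule, this divergence is the deficit of $U$ under $\mu$ plus the conditional divergence of $W$ from the observation channel. Under $\mu$, the array $U$ is a function of $F$, so $H(F)\ge H(U)$. All hypotheses of Theorem~\ref{thm:est} thus hold for $\mu$. Since $G$ is a function of $W$,
\[
\E_\mu\sum_i\rho_i\le\E_\mu\big|\E_\mu[CV|W]\big|^2\le p^3(\gamma_0+\zeta)\,n,
\]
which is a contradiction.

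Choose rationals $\omega_0,\omega_1$ with
\[
c\,e^{\kappa p^3(\gamma_0+\zeta)}<\omega_0<\omega_1<c\,e^{\kappa p^3(\gamma_0+2\zeta)}.
\]
The rightmost number is at most $\frac12e^{1/2}<1$.

\item \textbf{Masks.}
A mask consists of elements $m_j\in\mathcal Q_j$ and $m'_j\in\mathcal A_j$ for $j=1,2,3$. The masked payoff is $v_0$ evaluated at the questions $q_jm_j$ and the answers $a_jm'_j$.

For a fixed mask string, the masked questions are still independent and uniform. Each player's masked answers are a function of that player's masked questions. Hence, if $\mathsf T$ does not halt, the masked game is $\omega_0$-bounded.

If $\mathsf T$ halts, write the affine strategy as $f_j=c_j\chi_j$, where $c_j$ is a constant string and $\chi_j$ is a homomorphism. Choose the question masks $m_j^n$ independently and uniformly, and take $\chi_j(m_j^n)$ as the answer masks. The masked answers are then
\[
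f_j(q_j^n)\,\chi_j(m_j^n)=f_j(q_j^nm_j^n).
\]
For every fixed $q^n$, the masked questions $q_j^nm_j^n$ are independent and uniform. The payoff averaged over the masks is therefore $c^n\mathcal Z\ge\omega_1^n$ for every $q^n$. So the game attains $\omega_1$ evenly.\hfill$\blacksquare$
\end{enumerate}

\end{document}
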